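\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\suc}{\mathit{suc}}
\newcommand{\post}{\mathit{post}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Model checking the bandwidth of covert channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A model-checking method for covert-channel bandwidth is given.
The bandwidth of a finite-state probabilistic system is the highest rate at which a high-security process can signal to a low-security process with non-vanishing probability of success.
It is shown to be computable to any precision, with no ergodicity assumption and with both processes adaptive, although the Shannon capacity of such systems is known to be uncomputable.
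Whether the bandwidth is zero is shown to be decidable, by reduction to probabilistic noninterference of a derived system.
Both results assume that the receiver's inputs depend only on outputs that the sender can see, and both fail without that assumption.
\end{abstract}

\section{Introduction}

Koleini, Clarkson, and Micinski~\cite{KCM} proposed that security policies be verified by model checking.
Their logic, HyperLTL, relates several executions of a system, and all of it can now be checked on finite-state systems~\cite{CFK,FRS}.
But a HyperLTL formula sees only which executions are possible.
A system that copies each secret bit to a public output, flipping it with probability $10^{-6}$, satisfies generalized noninterference.
An evaluator needs to know how fast a Trojan horse can leak through a system~\cite{Lampson}, and certification criteria have long demanded that number~\cite{TCSEC}.
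Clarkson and Schneider~\cite{CS} list bounds on it among their examples of hyperproperties.
What is known about computing it is discouraging:
\begin{itemize}
\item Algorithms cover restricted systems, such as those that are deterministic~\cite{Millen89,Mestel}, have no adversarial inputs~\cite{Biondi}, or forget their initial state under every input sequence~\cite{Gallager}.
\item For finite-state channels in general, no algorithm can even approximate Shannon capacity~\cite{EP}.
\end{itemize}

This paper shows that the evaluator's question nevertheless has an algorithmic answer.
Shannon capacity counts only codes whose probability of \emph{error} vanishes.
An evaluator must also count an attack that works one time in a hundred.
We therefore define the \emph{bandwidth} of a system as the highest rate at which the probability of \emph{success} does not vanish.
Information theorists call this the strong-converse rate.
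Our systems, defined in \S\ref{sec:systems}, are arbitrary finite-state probabilistic machines.
The sender observes the system partially and adapts to what it sees.
The receiver can supply inputs of its own.

Upper bounds on bandwidth come from blocks of $k$ steps in which the attackers choose the initial state.
The difficulty is that real attackers cannot choose the state again for every block, and may not know what it is.
We prove in \S\ref{sec:bounds} that this costs them nothing in the limit.
Nearly optimal attacks need to remember, between blocks, only which states the sender considers possible and which such sets the receiver considers possible.
These attacks can be enumerated, so bandwidth is trapped between computable bounds that meet.

Approximation cannot certify that bandwidth is exactly zero, so \S\ref{sec:mc} gives a second algorithm.
It computes the part of the system that the attackers can inhabit forever, and it tests that part for probabilistic noninterference in the steady state.
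The test succeeds iff the bandwidth is zero.

In summary, we contribute to the verification of information flow by
\begin{itemize}
\item proving that bandwidth is a sharp threshold for the success of attacks (Theorem~\ref{thm:threshold}),
\item computing it to any precision (Theorem~\ref{thm:compute}),
\item deciding whether it is zero, in doubly exponential time in general and in exponential time when the receiver only listens (Theorem~\ref{thm:zero}), and
\item showing that the exponential bound is optimal, and that two natural generalizations are undecidable (Theorem~\ref{thm:hard}).
\end{itemize}
We prove that the approximation algorithm halts, but we do not bound its running time.

After those sections, \S\ref{sec:hp} asks how much of the answer is determined by the possible transitions alone, and \S\ref{sec:related} discusses earlier work.
The appendices contain the two main constructions.

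\section{Systems and Attacks}
\label{sec:systems}

A \emph{system} has a finite set $S$ of states and an initial state $s_0$.
It has finite sets $A$ and $L$ of high and low inputs, and finite sets $O$, $Z$, and $Y$ of high, public, and low outputs.
In each step the sender, High, supplies $a\in A$, and the receiver, Low, supplies $l\in L$.
With rational probability
\[
P(s',o,z,y\mid s,a,l)
\]
the system moves from $s$ to $s'$ and emits $o$, $z$, and $y$.
High sees $o$ and $z$.
Low sees $z$ and $y$.
Low's \emph{view} of an execution is the resulting sequence over $V=Z\times Y$.

We delete unreachable states.
For each remaining state, fix an input sequence that leads to it from $s_0$ with positive probability.
Let $p_0>0$ be the least of those probabilities.

A \emph{high strategy} is a function $\sigma:(O\times Z)^*\to A$, and a \emph{low strategy} is a function $\tau:Z^*\to L$.
So Low may use $y$ to decode but not to choose its inputs.
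This covers two standard settings:
\begin{itemize}
\item In \emph{multilevel security}, High may read everything that Low sees.
Then $Y$ is a singleton, and Low is fully adaptive.
\item A \emph{passive} receiver has no inputs, so $L$ is a singleton.
High may then have no feedback, noisy feedback, or full knowledge of the state.
\end{itemize}
The \emph{residual} of a strategy after some steps is the strategy that it follows from then on.
Over $k$ steps, only the finite \emph{depth-$k$} part of a strategy matters.

\begin{definition}[Bandwidth]
An \emph{attack} of length $n$ consists of a low strategy, a high strategy for each message in a finite set, and a decoder from $V^n$ to messages.
It \emph{succeeds} if the decoder recovers a uniformly chosen message from the view of an execution that starts in $s_0$.
Let $\suc(n,R)$ be the greatest success probability of an attack with $\lceil 2^{Rn}\rceil$ messages.
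The \emph{bandwidth} of the system is
\[
C=\sup\{R\ge 0 : \limsup_n \suc(n,R)>0\}.
\]
\end{definition}

Private or shared randomness does not help the attackers, because its best value can be fixed in advance.

Write $\Pr^{s,\sigma,\tau}$ for the distribution of the view from state $s$ under $\sigma$ and $\tau$.
For a distribution $\mu$ on high strategies, let $I_k(s,\tau,\mu)$ be the mutual information between $\sigma\sim\mu$ and the first $k$ steps of that view.
Logarithms are binary, $H$ is entropy, and $D$ is relative entropy.
We use Fano's inequality in the following form: recovering one of $m$ equally likely messages with probability $p$ requires at least $p\log m-1$ bits of information.

\subsection{Security policies}
\label{sec:examples}

A bandwidth policy requires $C=0$, or $C$ below a stated bound.
Some examples show what such policies detect.

\paragraph{Noisy copy.}
Low sees High's input bit, flipped with probability $\theta\in(0,1)$.
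The traces do not depend on $\theta$.
The bandwidth is $0$ for $\theta=1/2$ and tends to $1$ as $\theta\to0$.
So no HyperLTL formula expresses $C=0$.

\paragraph{One-time pad.}
The system draws a random key bit and adds it to High's next input bit before showing that bit to Low.
If High never sees the key, then $C=0$.
If High sees it, then $C=1$, because High can cancel it~\cite{WJ}.
So attacks must be strategies, and not merely input sequences.

\paragraph{A risky channel.}
There are states \textsf{safe}, \textsf{unsafe}, and \textsf{dead}, and High sees nothing.
Input \textsf{wait} turns \textsf{unsafe} into \textsf{safe} with probability $1/2$ and otherwise changes nothing.
Sending a bit from \textsf{safe} shows it to Low and leads to \textsf{unsafe}.
Sending from \textsf{unsafe} leads to \textsf{dead}, which is absorbing.
No other step shows anything to Low.
By waiting $2\log n$ steps before each bit, High reliably sends $\Omega(n/\log n)$ bits in $n$ steps.
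Yet $C=0$, as we verify in \S\ref{sec:zero}.

\paragraph{Monitors and declassification.}
A monitor that halts the system when an LTL safety formula is violated can be included in the state.
Bandwidth then measures attacks that evade the monitor.
If a policy permits releasing a value $f(s,a)$ at each step, let Low announce that value as an input, and halt the system when the announcement is wrong.
Bandwidth then measures what can be sent while the released values carry none of the message.

\subsection{Comparison with other measures}

\begin{itemize}
\item \textbf{Shannon capacity.}
A system that opens a perfect channel with probability $0.99$, and otherwise stays silent forever, has Shannon capacity zero.
It has full bandwidth.
\item \textbf{Average capacity.}
The rate $\bar C=\limsup_n\frac1n\max_{\tau,\mu}I_n(s_0,\tau,\mu)$ discounts a leak by the probability of setting it up.
It is also uncomputable~\cite{EP}.
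But it vanishes exactly when $C$ does (Corollary~\ref{cor:average}), so our test decides whether $\bar C=0$.
\item \textbf{Probabilistic noninterference.}
This policy~\cite{Gray} requires the distribution of Low's view to be independent of High's strategy.
It implies $C=0$.
But it also rejects a system that reveals one bit at login and nothing afterwards.
\end{itemize}

\section{Bounds on Bandwidth}
\label{sec:bounds}

\subsection{Upper bounds}

Define
\[
U_k=\log|S|+\max_{s,\tau,\mu}I_k(s,\tau,\mu)
\qquad\text{and}\qquad
C^*=\inf_k U_k/k .
\]
For any $\tau$ and any joint distribution of an initial state $s$ and a high strategy $\sigma$, the first $k$ steps $v$ of the view satisfy
\begin{equation}
\label{eq:joint}
I\bigl((s,\sigma);v\bigr)\le H(s)+I(\sigma;v\mid s)\le U_k .
\end{equation}

\begin{lemma}
\label{lem:converse}
If $R>C^*$, then $\suc(n,R)$ tends to zero exponentially in $n$.
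\end{lemma}
\begin{proof}
Choose $k$ and $\varepsilon>0$ with $U_k+\varepsilon<kR$.
For a channel with finite alphabets, some output distribution is within relative entropy at most the capacity from the output distribution of every input~\cite[Theorem 4.5.1]{Gallager}.
Apply that fact to each $s$ and depth-$k$ strategy $\tau$, and average the resulting distributions over $s$.
This gives distributions $Q_\tau$ on $V^k$ with
$D(\Pr^{s,\sigma,\tau}\,\|\,Q_\tau)\le U_k$ for all $s$ and $\sigma$.

Run an attack for $m=\lceil n/k\rceil$ blocks of $k$ steps.
Let $s_j,\sigma_j,\tau_j$ be the state and residuals at the start of block $j$, and let $v_j$ be the view of that block.
The variables
\[
\xi_j=\log\bigl(\Pr\nolimits^{s_j,\sigma_j,\tau_j}(v_j)\,/\,Q_{\tau_j}(v_j)\bigr)
\]
are bounded, and have mean at most $U_k$ given the past.
By Azuma's inequality, their sum exceeds $m(U_k+\varepsilon)$ with exponentially small probability.

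Now consider an altered process.
It draws $v_j$ from $Q_{\tau_j}$, and draws the rest of block $j$ from its true conditional distribution given $v_j$ (arbitrarily, if that is undefined).
Since $\tau_j$ is determined by earlier views, the altered view is independent of the message.
So the decoder succeeds there with probability at most $2^{-Rn}$.
The likelihood ratio of the true process to the altered one is $2^{\sum_j\xi_j}$.
Hence the true success probability is at most $2^{m(U_k+\varepsilon)-Rn}$ plus the exponentially small term above.
\end{proof}

\subsection{Lower bounds}

A \emph{support} is a nonempty set $B\subseteq S$, and a \emph{family} is a nonempty set $\B$ of supports.
A \emph{configuration} is a triple $(q,B,\B)$ with $q\in B\in\B$.
Intuitively, $q$ is the true state, $B$ contains the states that High considers possible, and $\B$ contains the supports that are possible given the public outputs.
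Let $N$ be the number of configurations.

\begin{definition}[Protocol]
A \emph{$k$-protocol} consists of a nonempty set $\Phi$ of families and, for each $\B\in\Phi$,
\begin{itemize}
\item a depth-$k$ low strategy $\tau_\B$,
\item an update function $u_\B:Z^k\to\Phi$, and
\item for each $B\in\B$, a distribution $\mu_{\B,B}$ on depth-$k$ high strategies.
\end{itemize}
It must be \emph{closed} in the following sense.
Suppose $\mu_{\B,B}(\sigma)>0$, and outputs $(o_1,z_1)\ldots(o_k,z_k)$ can occur under $\sigma$ and $\tau_\B$ from some state in $B$.
Then the set of states in which such executions can end belongs to $u_\B(z_1\ldots z_k)$.

The \emph{value} of the protocol is the least $I_k(q,\tau_\B,\mu_{\B,B})$ over $q\in B\in\B\in\Phi$.
Let $W_k$ be the greatest value of a $k$-protocol.
\end{definition}

To turn a protocol into an attack, we use a special case of Gallager's coding theorem~\cite[\S5.9]{Gallager}, whose short proof we include.

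\begin{lemma}
\label{lem:coding}
Let a channel have finite alphabets and a finite set $T$ of states.
Each state and input letter determine a joint distribution of the output and the next state.
Suppose one distribution $\mu$ on letters gives mutual information at least $w$ between letter and output from every state.
If $0\le R<w-\log|T|$, then from any initial state there are codes with $m$ letters and $\lceil2^{Rm}\rceil$ messages whose error probability tends to zero.
\end{lemma}
\begin{proof}
Let $p(v\mid t,x)$ be the output distribution in state $t$ on letter $x$, and let $p(v\mid t)$ be its average under $\mu$.
Choose $\theta$ with $R+\log|T|<\theta<w$.
Draw all letters of all codewords independently from $\mu$.
Say that a codeword $x_1\ldots x_m$ \emph{fits} outputs $v_1\ldots v_m$ if
\[
\sum_j\log\frac{p(v_j\mid t_j,x_j)}{p(v_j\mid t_j)}\ge\theta m
\]
for some state sequence $t_1\ldots t_m$ that makes the denominators positive.

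For the transmitted codeword and the true states, the summands are bounded and have mean at least $w$ given the past.
So that codeword fits with probability tending to $1$.
Any other codeword is independent of the outputs, so for each state sequence the product of the ratios has mean $1$.
By Markov's inequality, it fits with probability at most $|T|^m2^{-\theta m}$.
Hence, with probability tending to $1$, only the transmitted codeword fits.
Some code does as well as the average.
\end{proof}

\begin{lemma}
\label{lem:achieve}
If $0\le R<(W_k-\log N)/k$, then $\liminf_n\suc(n,R)\ge p_0$.
\end{lemma}
\begin{proof}
Take a protocol of value $W_k$.
Define a channel whose states are the configurations with $\B\in\Phi$.
A letter chooses one strategy for every pair $(\B,B)$, and letters are drawn from the product of the $\mu_{\B,B}$.
In one use of the channel, Low plays $\tau_\B$ and High plays the letter's strategy for $(\B,B)$.
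The output is the view of those $k$ steps.
Then High replaces $B$ by the set of states it now considers possible, and both replace $\B$ using $u_\B$.
Closure makes the result a configuration again.
From every configuration, the letter and the output share at least $W_k$ bits.

The attackers fix a configuration $(q,B,\B)$ and supply inputs that reach $q$ with probability at least $p_0$.
They then proceed as if they were in that configuration, using a code from Lemma~\ref{lem:coding}.
\end{proof}

\subsection{The bounds meet}

The maximum in $U_k$ ranges over initial states, whereas the value of a protocol is a minimum over them.
The central fact is that the difference disappears in the limit.

\begin{lemma}
\label{lem:tight}
$\lim_k U_k/k=C^*$, and $\limsup_k W_k/k\ge C^*$.
\end{lemma}

The proof is in appendix~\ref{sec:stationary}.
It averages long optimal attacks over time to obtain a stationary attack.
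That attack conveys $C^*$ bits per step on average, and no state allows more.
So \emph{every} state to which it gives positive probability must attain $C^*$.
Stationarity also makes its supports closed.

\begin{theorem}
\label{thm:threshold}
For every system,
\[
C=\lim_k\frac{U_k}{k}=\inf_k\frac{U_k}{k}=\sup_k\frac{W_k-\log N}{k}=\limsup_k\frac{W_k}{k}.
\]
At every rate above $C$, success probability decays exponentially.
At every rate below $C$, it is at least $p_0-o(1)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:converse}, \ref{lem:achieve}, and~\ref{lem:tight}, in that order,
\[
C^*\ge C\ge\sup_k\,(W_k-\log N)/k\ge\limsup_kW_k/k\ge C^* .
\]
The claims about success probability now follow from the first two lemmas.
\end{proof}

\begin{corollary}
\label{cor:average}
$p_0C\le\bar C\le C$.
\end{corollary}
\begin{proof}
The upper bound holds because $U_n/n\to C$.
The lower bound is Fano's inequality applied to attacks at rates below $C$.
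\end{proof}

\section{Model Checking}
\label{sec:mc}

\subsection{Computing bandwidth}

Given a system and a rational $\varepsilon>0$, do the following for $k=1,2,\ldots$:
\begin{enumerate}
\item Compute an upper estimate of $U_k/k$, with error at most $\varepsilon/4$.
\item Compute a lower estimate of $(W_k-\log N)/k$, with error at most $\varepsilon/4$.
\item If the estimates differ by less than $\varepsilon$, output them and halt.
\end{enumerate}

\begin{theorem}
\label{thm:compute}
The algorithm halts, and its output encloses $C$.
So the bandwidth of every system is computable to any precision.
\end{theorem}
\begin{proof}
There are finitely many choices of $\Phi$, low strategies, and update functions.
For each choice, closure confines each $\mu_{\B,B}$ to a computable finite set of strategies.
So $W_k$, like $U_k$, is the maximum of a computable continuous function over finitely many products of simplices, and it can be estimated.
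By Theorem~\ref{thm:threshold}, the two bounds enclose $C$, and their difference tends to zero along a subsequence.
\end{proof}

\subsection{Deciding zero bandwidth}
\label{sec:zero}

Let $\post(B,a,l,o,z)$ be the set of states reachable from $B$ in one step with inputs $a,l$ and outputs $o,z$.
A \emph{directive} is a triple $d=(\B,l,\alpha)$, where $\alpha$ assigns a nonempty set $\alpha(B)\subseteq A$ to each $B\in\B$.
It says what Low will supply and what High may supply.
After public output $z$, the possible supports are
\[
\nxt(d,z)=\{\post(B,a,l,o,z): B\in\B,\ a\in\alpha(B),\ o\in O\}\setminus\{\emptyset\}.
\]
Directive $d$ has an \emph{edge} from configuration $(q,B,\B)$ to configuration
\[
\bigl(q',\ \post(B,a,l,o,z),\ \nxt(d,z)\bigr)
\]
whenever $a\in\alpha(B)$ and $P(q',o,z,y\mid q,a,l)>0$ for some $y$.

A set of directives is \emph{recurrent} if each of its edges lies on a cycle of its edges.
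Unions of recurrent sets are recurrent.
Call the largest one the \emph{core}.
The algorithm is as follows:
\begin{enumerate}
\item Compute the core, by repeatedly deleting every directive that has an edge lying on no cycle.
The graph of its edges falls into strongly connected \emph{components} with no edges between them.

\item For each component $G$, build a system $M_G$ whose states are the configurations in $G$.
In state $(q,B,\B)$, a core directive $(\B,l,\alpha)$ is drawn uniformly and shown to both parties.
High, who also sees $B$, chooses $a\in\alpha(B)$.
The original system then takes a step on inputs $a,l$, showing its outputs as usual, and $M_G$ follows the corresponding edge.

\item Compute the stationary distribution $\pi_G$ of $M_G$ when High chooses uniformly.
That Markov chain is irreducible, so $\pi_G$ is unique and positive.

\item Call $G$ \emph{quiet} if $M_G$, started in $\pi_G$, gives Low's view the same distribution under every high strategy.
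Test each component for quietness by linear algebra (appendix~\ref{sec:quiet}).
Report zero bandwidth iff all components are quiet.
\end{enumerate}

If Low is passive, families are unnecessary.
A configuration is then a pair $(q,B)$.
A directive is a pair $(B,a)$, and its edges are the steps on input $a$ from each $(q,B)$.
In $M_G$ nothing is drawn, and High may choose any $a$ for which $(B,a)$ is in the core.

For example, consider the risky channel of \S\ref{sec:examples}.
Sending from a support that contains \textsf{unsafe} can lead to \textsf{dead}, so those directives are deleted.
Any other send from \textsf{safe} puts \textsf{unsafe} into the support, and waiting never removes it.
So those directives are deleted next.
What remains shows nothing to Low, and is quiet.

\begin{theorem}
\label{thm:zero}
$C=0$ iff every component of the core is quiet.
This is decidable in doubly exponential time, and in exponential time if Low is passive.
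\end{theorem}
\begin{proof}
($\Rightarrow$, by contrapositive)
Suppose $G$ is not quiet.
Then there are high strategies $\sigma_0,\sigma_1$ of $M_G$ and a set $E$ of views of some length $k$ that distinguishes them.
Say that, starting from $\pi_G$, event $E$ has probability $\theta-2\delta$ under $\sigma_0$ and $\theta+2\delta$ under $\sigma_1$, where $\delta>0$.

The attackers can simulate $M_G$ by drawing the directives with shared randomness.
The time averages of an irreducible chain converge to its stationary distribution.
So we can choose $J$ such that, from any configuration in $G$, uniform play for a uniformly random number $j<J$ of steps yields a distribution within total variation $\delta$ of $\pi_G$.
A \emph{trial} for bit $x$ draws a shared $j$, plays uniformly for $j$ steps, plays $\sigma_x$ for $k$ steps, and plays uniformly for $J-j$ steps.
From any configuration, $E$ occurs in the middle phase with probability at most $\theta-\delta$ if $x=0$, and at least $\theta+\delta$ if $x=1$.

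Choose $b$ with $b/2-1>\log|G|$.
Send each of $b$ bits by $r$ trials, and let Low compare the frequency of $E$ with $\theta$.
By Azuma's inequality, for large $r$ all $b$ bits are recovered with probability at least $1/2$, from any configuration.
This is a channel with state set $G$ that carries at least $b/2-1$ bits from every state.
Lemma~\ref{lem:coding} gives codes of positive rate for it.
The attackers enter $G$ as in Lemma~\ref{lem:achieve}, so $C>0$.

($\Leftarrow$)
Lemma~\ref{lem:quiet} shows that $C^*=0$, and $C=C^*$.

The number of directives is doubly exponential in the size of the system, and exponential if Low is passive.
Each step of the algorithm takes time polynomial in that bound.
\end{proof}

\subsection{Limits}

\begin{theorem}
\label{thm:hard}
\begin{enumerate}
\item For passive receivers, deciding $C=0$ is EXPTIME-complete.
\item If low strategies may also depend on $y$, it is undecidable whether $C=0$ or $C\ge1/2$.
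\item Even for passive receivers, it is undecidable whether $\max_{\tau,\mu} I_n(s_0,\tau,\mu)=O(\log n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In a finite safety game with imperfect information, a team must avoid a bad state against every behavior of the environment.
Deciding whether it can is EXPTIME-hard for one player~\cite{Reif,BD}, and undecidable for two players with separate observations~\cite{Schewe}.

Given such a game, let High and Low be the players, with Low passive in the one-player case.
Make the bad state absorbing and silent.
In any other state, with probability $1/2$, simulate a move and let the environment choose uniformly.
Otherwise restart the game, announce the restart publicly, and show Low an extra input bit supplied by High.

If the team can win, it does so after every restart, and one bit passes at each restart.
So $C\ge1/2$.
If it cannot, then by K\"onig's lemma there is a $k$ such that all strategies lose within $k$ moves against some behavior.
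This applies to the residual strategies after each restart, whatever the message.
So from any history the bad state is reached within $k+1$ steps with probability bounded away from zero.
Hence, for every $\varepsilon>0$, the view lies with probability $1-\varepsilon$ in a set whose size does not depend on $n$.
So $C=0$.
With Theorem~\ref{thm:zero}, this proves (1) and (2).

For (3), it is undecidable whether a probabilistic automaton accepts words with probability arbitrarily close to $1$~\cite{GO}.
Let High, who sees nothing, feed letters to the automaton, wait, or submit.
Submitting in an accepting state shows Low a pulse and restarts the automaton.
Submitting elsewhere silences the system forever.
If acceptance probabilities are bounded away from $1$, the number of pulses has a geometric tail, so the view has entropy $O(\log n)$.
Otherwise, for any $K$, some word is accepted with probability at least $1-1/(2K)$.
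For large $n$, High can then time each of $K$ pulses in at least $n/(2K)$ ways, and all arrive with probability at least $1/2$.
That conveys at least $(K/2)\log(n/(2K))-1$ bits, and $K$ was arbitrary.
\end{proof}

\section{Hyperproperties}
\label{sec:hp}

The noisy copy shows that a set of traces does not determine bandwidth.
But the core depends only on which transitions are possible.
That leads to a dichotomy for the nondeterministic systems on which HyperLTL is checked.

\begin{corollary}
Fix the possible transitions of a system, and let their probabilities range over positive reals.
Either every choice gives $C=0$, or almost every choice gives $C>0$.
It is decidable which case holds.
\end{corollary}
\begin{proof}
The characterization in Theorem~\ref{thm:zero} does not use rationality.
The choices form a product of open simplices, and they all have the same core.
On that domain, $\pi_G$ and the probabilities of views are rational functions without poles.
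So $C=0$ iff a certain set of rational functions vanishes.
If one of them is not identically zero, its zeros have measure zero.
To decide whether all are identically zero, run the test of appendix~\ref{sec:quiet} over the field of rational functions.
\end{proof}

The first case is a decidable policy that mentions no probabilities.
It guarantees zero bandwidth for every assignment of positive probabilities to the transitions.

\section{Related Work}
\label{sec:related}

Millen~\cite{Millen87} relates noninterference to mutual information, and computes the capacity of noiseless finite-state covert channels~\cite{Millen89}.
Wittbold and Johnson~\cite{WJ} show that the sender must be modeled by a strategy.
Gray~\cite{Gray} defines probabilistic noninterference and proves that it implies zero capacity.
Theorem~\ref{thm:zero} supplies a condition of the same kind that is also necessary.

Mestel~\cite{Mestel} proves that leakage from deterministic interactive systems grows either logarithmically or linearly, and decides which.
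For probabilistic systems, the risky channel lies between those rates.
We show that linear growth remains decidable, whereas logarithmic growth does not.
Biondi et al.~\cite{Biondi} study leakage rates of Markov chains, in which no adversary supplies inputs.

Finkbeiner et al.~\cite{FHT} extend HyperLTL by counting traces, which bounds total leakage by a constant.
Probabilistic hyperlogics~\cite{AB,DFT} compare the probabilities of temporal events.
They have no operator for information rates.

Gallager~\cite{Gallager} defines upper and lower capacities of finite-state channels, using the best and the worst initial state.
They coincide for indecomposable channels but not in general.
Permuter et al.~\cite{PWG} extend such bounds to feedback.
Our $U_k$ is Gallager's upper bound, adapted to strategies, and our letters are Shannon's strategy letters~\cite{Shannon}.
The new step is a lower bound that always meets the upper one.
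In particular, Theorem~\ref{thm:compute} computes the upper capacity of every rational finite-state channel.
We know of no earlier algorithm for that, or for deciding whether it is zero.

Elkouss and P\'erez-Garc\'ia~\cite{EP} prove capacity uncomputable by encoding the probability of reaching a useful state.
Bandwidth depends only on whether that probability is positive.
Boche et al.~\cite{BSP} prove uncomputability when transition probabilities are given as real numbers.
Our algorithms take exact rationals, and use which of them are zero.

Belief supports and invariant measures on beliefs are established tools for partially observable Markov decision processes~\cite{RSV,VZ}.
Chatterjee et al.~\cite{CSZ} prove that finite memory approximates the long-run average reward of such processes, which is the closest precedent for Lemma~\ref{lem:tight}.
Our objective is not an average reward, our attackers have different information, and we need bounds from both sides.
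Beliefs about beliefs appear in Tatikonda and Mitter's treatment of feedback~\cite{TM}.
Directives follow the common-information approach of Nayyar et al.~\cite{NMT}, and the core adapts de Alfaro's end components~\cite{deAlfaro}.

\appendix

\section{Stationary Attacks}
\label{sec:stationary}

\subsection{Construction}

Write $\Delta(X)$ for the probability measures on $X$, with the weak topology.
Give strategies the product topology.
The spaces
\[
\mathcal H=\Delta(S)\times\{\text{high strategies}\},
\qquad
\mathcal K=\Delta(\mathcal H)\times\{\text{low strategies}\}
\]
are compact and metrizable.

\paragraph{Experiments.}
Each $\kappa=(\gamma,\tau)\in\mathcal K$ defines an \emph{experiment}: draw $(\beta,\sigma)$ from $\gamma$, draw an initial state $q_0$ from $\beta$, and run $\sigma$ and $\tau$.
After $t$ steps, let
\begin{itemize}
\item $q_t$ be the state, and $\sigma_t,\tau_t$ the residuals;
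\item $\beta_t$ be the distribution of $q_t$ given $(\beta,\sigma)$ and the outputs High has seen; and
\item $\gamma_t$ be the distribution of $(\beta_t,\sigma_t)$ given the public outputs so far.
\end{itemize}
Put $\kappa_t=(\gamma_t,\tau_t)$.
Given the public outputs so far, the rest of the experiment is the experiment of $\kappa_t$.
So $(\kappa_t)$ is a Markov chain on $\mathcal K$.
It moves from $\kappa$ to a point $\kappa^z=(\gamma^z,\tau^z)$ with the probability $p_z(\kappa)$ that the first public output is $z$.

\paragraph{Continuity.}
This chain maps continuous functions to continuous functions.
To see that, let $p_{o,z}$ be the probability of first outputs $o,z$ given $(\beta,\sigma,\tau)$, and let $(\beta^{o,z},\sigma^{o,z})$ be the updated pair.
For continuous $g$ on $\mathcal H$, the sum $\sum_o p_{o,z}\,g(\beta^{o,z},\sigma^{o,z})$ is continuous.
Indeed, Bayes' rule is continuous where $p_{o,z}>0$, and elsewhere the summand tends to zero.
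Integrating against $\gamma$ shows that $p_z(\kappa)\int g\,d\gamma^z$ is continuous in $\kappa$.
So $p_z$ is continuous, and $\kappa^z$ is continuous where $p_z>0$.
By the same argument, $\sum_zp_z(\kappa)f(\kappa^z)$ is continuous for continuous $f$.

\paragraph{Information.}
Let $F_k(\kappa)$ be the mutual information between $(q_0,\sigma)$ and the first $k$ steps of the view.
It depends only on the depth-$k$ part of $\tau$ and on the joint distribution of $q_0$ and the depth-$k$ part of $\sigma$.
So it is continuous.
By~\eqref{eq:joint}, $F_k\le U_k$.

\begin{lemma}
\label{lem:invariant}
$U_n/n\to C^*$.
Moreover, the chain has an invariant distribution $\nu$ such that $\int F_k\,d\nu\ge kC^*$ for all $k$.
\end{lemma}
\begin{proof}
Consider any experiment, and let $v$ be its view of the $k$ steps after time $t$.
Let $h$ be the view up to time $t$, and let $\bar z$ be the public part of $h$.
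Conditioning reduces entropy, and $v$ is independent of the past given $(\bar z,q_t,\sigma_t)$.
Therefore
\[
I\bigl((q_0,\sigma);v\mid h\bigr)\le H(v\mid\bar z)-H(v\mid\bar z,q_t,\sigma_t)=\mathbb E\,F_k(\kappa_t).
\]
For $j<k$, cut the view into $j$ initial steps followed by blocks of length $k$, and apply the chain rule.
Averaging over $j$ gives
\[
F_n(\kappa)\le k\log|V|+\frac1k\sum_{t<n}\mathbb E\,F_k(\kappa_t).
\]

For each $n$, choose an experiment with $F_n=U_n-\log|S|$, by using the $s$, $\tau$, and $\mu$ that attain the maximum in $U_n$.
Let $\nu_n$ be the average of the distributions of its $\kappa_0,\ldots,\kappa_{n-1}$.
Then
\begin{equation}
\label{eq:chain}
U_n-\log|S|\le k\log|V|+\frac nk\int F_k\,d\nu_n .
\end{equation}
Since $F_k\le U_k$, this gives $\limsup_nU_n/n\le U_k/k$ for every $k$.
So $U_n/n\to C^*$.

Let $\nu$ be a limit point of $(\nu_n)$.
One step of the chain changes $\int f\,d\nu_n$ by at most $2\max|f|/n$, and the chain preserves continuity.
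So $\nu$ is invariant.
Dividing~\eqref{eq:chain} by $n$ and passing to the limit gives the last claim.
\end{proof}

\subsection{Extracting a protocol}

For $\gamma\in\Delta(\mathcal H)$, define the family
$\B(\gamma)=\{B:\gamma(\supp\beta=B)>0\}$.
This is a Borel function of $\gamma$ with finitely many values.

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
The first claim is part of Lemma~\ref{lem:invariant}.
For the second, let $\Phi$ be the set of families that $\B(\gamma)$ equals with positive $\nu$-probability.

The functions $(U_k-F_k)/k$ are nonnegative, and their integrals are at most $U_k/k-C^*$, which tends to zero.
So they tend to zero $\nu$-almost everywhere along some subsequence of values of $k$.
Restrict $k$ to that subsequence.
By invariance, for $\nu$-almost every $\kappa$, every public history of positive probability leads to $\B(\gamma_t)\in\Phi$.
For each $\B\in\Phi$, fix one $\kappa=(\gamma,\tau)$ that has both of these properties and has $\B(\gamma)=\B$.

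Let $\tau_\B=\tau$.
Let $u_\B$ map each public history of length $k$ and positive probability to $\B(\gamma_k)$, and define it arbitrarily elsewhere.
For $B\in\B$, choose $\delta>0$ so that the event
\[
E_B=\{\supp\beta=B\ \text{ and }\ \beta(q)\ge\delta\text{ for all }q\in B\}
\]
has $\gamma(E_B)>0$.
Let $\mu_{\B,B}$ be the distribution of $\sigma$ given $E_B$.
Cut the strategies to depth $k$.

\emph{This protocol is closed.}
Take a depth-$k$ strategy of positive $\mu_{\B,B}$-probability, and outputs that it can produce from some state in $B$.
In the experiment, $E_B$, that strategy, and those outputs occur together with positive probability.
When they do, $\supp\beta_k$ is exactly the set of states in which such executions from $B$ can end.
By the definition of $\gamma_k$, that set belongs to $\B(\gamma_k)$.

\emph{Its value is $kC^*-o(k)$ or more.}
Fix $q\in B\in\B$, and put $c=\delta\gamma(E_B)$, which does not depend on $k$.
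By the choice of $E_B$, the distribution of $(q_0,\sigma)$ is a mixture with one component, of weight $c$, in which $q_0=q$ and $\sigma\sim\mu_{\B,B}$.
Revealing the component costs at most one bit, and~\eqref{eq:joint} applies to the other component.
Hence
\[
F_k(\kappa)\le1+c\,I_k(q,\tau_\B,\mu_{\B,B})+(1-c)\,U_k .
\]
Rearranging,
\[
I_k(q,\tau_\B,\mu_{\B,B})\ge U_k-\frac{U_k-F_k(\kappa)+1}{c}\ge kC^*-o(k).
\]
There are finitely many configurations, so the same bound holds for the minimum.
\end{proof}

\subsection{Stationary attacks stay in the core}

\begin{lemma}
\label{lem:quiet}
If every component of the core is quiet, then $C^*=0$.
\end{lemma}
\begin{proof}
Associate with $\kappa=(\gamma,\tau)$ the directive $d(\kappa)=(\B(\gamma),l,\alpha)$, where $l$ is the first input of $\tau$ and
\[
\alpha(B)=\{a:\gamma(\supp\beta=B\text{ and the first input of }\sigma\text{ is }a)>0\}.
\]
Bayes' rule gives $\supp\beta^{o,z}=\post(\supp\beta,a,l,o,z)$, where $a$ is the first input of $\sigma$.
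Hence $\B(\gamma^z)=\nxt(d(\kappa),z)$ whenever $p_z(\kappa)>0$.
Let $\Lambda$ be the set of directives that $d(\kappa)$ equals with positive $\nu$-probability.

\emph{$\Lambda$ is recurrent.}
Draw $\kappa$ from $\nu$ and run its experiment.
Let $c_t$ be the configuration $(q_t,\supp\beta_t,\B(\gamma_t))$.
By invariance, $c_0$ and $c_1$ have the same distribution.
Almost surely, $(c_0,c_1)$ is an edge of $\Lambda$.
Conversely, each edge of $\Lambda$ has positive probability.
Its directive does, its support and high input then do by the definition of $\alpha$, and every state in $\supp\beta$ then does.
So the distribution of $(c_0,c_1)$ is a circulation that is positive on exactly the edges of $\Lambda$.
Every edge of a finite circulation lies on a cycle.
Thus $\Lambda$ is contained in the core.

\emph{$F_k$ is bounded.}
By invariance, for $\nu$-almost every $\kappa=(\gamma,\tau)$, every public history of positive probability leads to a directive $d(\kappa_t)$ in the core.
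Fix such a $\kappa$.
Almost surely, High's inputs obey those directives.

For a view $v\in V^k$ of positive probability, let $\hat v$ be $v$ annotated with the directives $d(\kappa_0),\ldots,d(\kappa_{k-1})$ that its public part determines.
Let $r(v)$ be the product of the probabilities with which the uniform draws in step~2 of the algorithm pick them.
Because $G$ is quiet, $\hat v$ has a probability $p_G(\hat v)$ from $\pi_G$ that does not depend on High's strategy.
Put $Q_G(v)=p_G(\hat v)/r(v)$, and put $Q_G=0$ on the other views.
Then $Q_G(v)$ is the probability that $M_G$ starts with family $\B(\gamma)$ and produces $v$, when High plays uniformly and the directives are chosen as in the experiment.
So $\sum_vQ_G(v)\le1$.

For $\gamma$-almost every $(\beta,\sigma)$ and every $q\in\supp\beta$, the configuration $c=(q,\supp\beta,\B(\gamma))$ lies in some component $G$.
Since $\sigma$ obeys the directives, it extends to a high strategy of $M_G$.
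Under that strategy, $\hat v$ has probability $r(v)\Pr^{q,\sigma,\tau}(v)$ from $c$.
The distribution $\pi_G$ gives weight $\pi_G(c)$ to $c$, so
\[
\Pr\nolimits^{q,\sigma,\tau}(v)\le Q_G(v)/\pi_G(c).
\]
Let $Q=\frac1N\sum_GQ_G$, which has total mass at most $1$, and let $\pi_{\min}$ be the least of all $\pi_G(c)$.
Mutual information is at most the expected relative entropy to any such $Q$.
Hence
\[
F_k(\kappa)\le\mathbb E\,D(\Pr\nolimits^{q_0,\sigma,\tau}\,\|\,Q)\le\log(N/\pi_{\min}).
\]
By Lemma~\ref{lem:invariant}, $kC^*\le\log(N/\pi_{\min})$ for every $k$.
So $C^*=0$.

For the smaller core used with a passive receiver, take $c_t=(q_t,\supp\beta_t)$.
Let $\Lambda$ contain each pair of $\supp\beta$ and first high input that has positive probability when $\kappa\sim\nu$.
Both parts of the argument apply, with $\hat v=v$, with $r(v)=1$, and with $Q_G=p_G$.
\end{proof}

\section{Testing Quietness}
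\label{sec:quiet}

Fix a component $G$, and start $M_G$ in $\pi_G$.
Let $\eta$ be a sequence of High's observations and inputs up to the moment when it chooses its $j$th input.
Let $a$ be allowed at that moment, and let $w$ be a view of length at least $j$.
Define $f(\eta,a,w)$ to be the probability that $\eta$ occurs and the view begins with $w$, when High supplies the inputs recorded in $\eta$, then $a$, and then plays uniformly.

\begin{lemma}
$G$ is quiet iff $f(\eta,a,w)=f(\eta,a',w)$ for all $\eta$, $w$, and allowed $a,a'$.
This can be tested in time polynomial in the size of $M_G$.
\end{lemma}
\begin{proof}
($\Rightarrow$)
Consider the two randomized strategies that play uniformly except at $\eta$, where they play $a$ and $a'$ respectively.
The probabilities they give to $w$ differ by a positive multiple of $f(\eta,a,w)-f(\eta,a',w)$.
Randomized strategies are mixtures of deterministic ones, so quietness makes that difference zero.

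($\Leftarrow$)
Take any strategy.
Replace its choices by uniform ones at step $|w|$, then at step $|w|-1$, and so on.
Each replacement changes the probability of $w$ by a linear combination of differences $f(\eta,a,w)-f(\eta,a',w)$.
So every strategy gives $w$ the same probability as uniform play.

Finally, each such difference is obtained by multiplying $\pi_G$ by one $G\times G$ matrix per step and summing the entries.
Before step $j$, the matrix is determined by that step's entries in $\eta$ and $w$.
At step $j$ it also depends on $a$ and $a'$.
Afterwards it is determined by the entry in $w$.
So the differences are the values of a weighted automaton with $2|G|$ states, one copy of $G$ for each side of step $j$.
Whether such an automaton is identically zero is decidable by Gaussian elimination over any computable field, and in polynomial time over the rationals~\cite{Schutz,Tzeng}.
\end{proof}

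\end{document}
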